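\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\one}{\mathbf 1}
\newcommand{\lmd}{\lambda}
\newcommand{\eps}{\varepsilon}

\title{\bf Hitting Time Distributions for Denumerable Markov Chains without Reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Keilson's product formula for every explosive single birth process and for every single death process that comes down from infinity. The eigenvalues may be complex, and their reciprocals need not be absolutely summable. Both results follow from a formula for the life time of an arbitrary denumerable chain whose Green matrix has finite trace. The trace condition is sharp: there is a strongly ergodic single birth process whose resolvent is compact, has $p$-summable diagonal for all $p>1$, and has only one eigenvalue. It follows that at a natural boundary the eigenvalues do not determine the hitting time distributions. As applications we obtain the eigentime identity for non-reversible denumerable chains and the law of the fastest strong stationary time.
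\end{abstract}

{\bf Running head} Hitting time distribution without reversibility

\section{Introduction}

This paper studies how the hitting times of a continuous-time Markov chain on a countable set are expressed by the eigenvalues of its generator. The model result, due to Karlin and McGregor \cite{km} and Keilson \cite{ke}, concerns the upward passage times of a birth and death process. Brown and Shao \cite{bs} showed that it remains true when arbitrary downward jumps are allowed. Fill \cite{fill09} gave another proof, and a counterpart for strong stationary times on a finite set.

Let $Q=(q_{ij})$ be a $Q$-matrix on $E=\Z_+$, that is, $q_{ij}\ge0$ for $i\ne j$ and $\sum_{j\ne i}q_{ij}\le q_i:=-q_{ii}<\infty$. Let $(X_t)$ be the minimal $Q$-process, $p_{ij}(t)$ its transition function and $\zeta$ its life time. Write $T_{i,n}$ for the hitting time of $n$ from $i$; it is infinite if $n$ is not reached before $\zeta$. A conservative $Q$ is called
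\begin{itemize}
\item \emph{single birth} if $q_{i,i+1}>0$ and $q_{ij}=0$ for $j>i+1$, for all $i\ge0$;
\item \emph{single death} if $q_{i,i-1}>0$ and $q_{ij}=0$ for $j<i-1$, for all $i\ge1$.
\end{itemize}
Put $E_n=\{0,\dots,n-1\}$ and $\hat E_n=\{n+1,n+2,\dots\}$. The finite theorem reads as follows (see \cite[Theorem 1.1 and Remark 1.3]{fill09}).

\begin{thm}[Brown and Shao]\label{bs}
Let $Q$ be single birth, and let $\lmd^{(n)}_1,\dots,\lmd^{(n)}_n$ be the eigenvalues of $-(q_{ij})_{i,j\in E_n}$. Then
$$
\E e^{-sT_{0,n}}=\prod_{\nu=1}^n\frac{\lmd_\nu^{(n)}}{s+\lmd_\nu^{(n)}},\qquad s\ge0 .
$$
\end{thm}

For birth and death processes, Gong and Mao \cite{gm} passed to infinitely many states when $\infty$ is an exit or entrance boundary, and Gong, Mao and Zhang \cite{gmz} added the regular boundary. For diffusions see Kent \cite{kent80,kent82}. These works rest on self-adjointness, as do the eigentime identities of Mao \cite{m04,m06}. Without reversibility, the eigentime identity is known for finite chains \cite{cm}. For infinite skip-free chains, Choi and Patie \cite{cp} developed a potential theory, and a spectral theory for chains similar to a birth and death chain. Yamato \cite{y1,y2} introduced the entrance boundary for processes without negative jumps and identified the spectrum there with the zeros of an entire function. To our knowledge, the product formula has not been available for general infinite skip-free chains.

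Let $g_{ij}=\int_0^\infty p_{ij}(t)\,dt$ and $K=\sum_jg_{jj}$. We treat four cases.
\begin{description}
\item[Case I:] \emph{$Q$ is arbitrary and $K<\infty$.} Then $-Q$ has discrete spectrum $\{\lmd_\nu\}$, and $\sum_\nu\re\lmd_\nu^{-1}=K$. Given the loop-erased path, the Laplace transform of $\zeta$ is a quotient of two products over eigenvalues (Theorems \ref{spec} and \ref{life}).
\item[Case II:] \emph{$Q$ is single birth.} Either $\zeta=\infty$ a.s., or
\begin{equation}\label{main}
\E_0e^{-s\zeta}=\prod_{\nu=1}^\infty\frac{\lmd_\nu}{s+\lmd_\nu},\qquad s\ge0 ,
\end{equation}
with no further hypothesis (Theorem \ref{exit}). Among chains with $K<\infty$, this formula characterizes single birth processes (Theorem \ref{conv}).
\item[Case III:] \emph{$Q$ is single death and $\sup_i\E T_{i,0}<\infty$.} All downward hitting times, including those from $\infty$, are given by such products (Theorem \ref{ent}).
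\item[Case IV:] \emph{$Q$ is single death and $\sup_i\E T_{i,0}=\infty$.} No formula in terms of the eigenvalues can exist, even if all the spectra involved are discrete (Corollary \ref{nat}).
\end{description}
Cases II and III contain the exit and entrance theorems of \cite{gm}. We consider only minimal processes, so reflection at a regular boundary is not discussed.

There are two difficulties. First, no minimax principle is available, and the Green operator need not be of trace class on any Hilbert space (Example \ref{cyc}). Second, in the limit $n\to\infty$ in Theorem \ref{bs}, eigenvalues may escape to infinity and leave behind a factor $e^{-cs}$. We exclude this by showing that the Fredholm determinant of the Green matrix has exponential type zero, and then use Hadamard's theorem as in the classical proof of Lidskii's trace formula \cite[Chapter 3]{simon}. The connection between loop erasure and determinants is due to Lawler and to Marchal; see \cite{lawler,marchal,lejan}. When $K=\infty$ the escape does occur, and all eigenvalues but one can be lost (Theorem \ref{cex}).

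Section 2 collects the finite-dimensional facts, and Section 3 treats Case I. Sections 4, 5 and 6 deal with the exit, entrance and natural boundaries. Section 7 contains the eigentime identity and the application to strong stationary times.

\section{The finite state space}

For $A\subset E$ let $Q_A=(q_{ij})_{i,j\in A}$, the $Q$-matrix of the process killed on leaving $A$. Define
$$
g^A_{ij}(s)=\E_i\int_0^\zeta e^{-st}\one\{X_t=j,\ X_u\in A\text{ for all }u\le t\}\,dt ,
$$
and put $g^A_{ij}=g^A_{ij}(0)$, $G_A=(g^A_{ij})$ and $K(A)=\sum_jg^A_{jj}$. We omit $A$ when $A=E$, and write $G(s)=(g_{ij}(s))$. For a matrix $M$ and a finite set $F$, let $M[F]$ be the principal submatrix indexed by $F$.

Suppose that $K(A)<\infty$. The strong Markov property gives, for $k\in A$,
\begin{equation}\label{schur}
g^A_{ij}\le g^A_{jj}\le g_{jj},\qquad
g^{A\setminus\{k\}}_{ij}=g^A_{ij}-\frac{g^A_{ik}\,g^A_{kj}}{g^A_{kk}} .
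\end{equation}
The last identity is one step of Gaussian elimination. Hence for $F=\{j_1,\dots,j_m\}\subset A$,
\begin{equation}\label{minor}
0<\det G_A[F]=\prod_{l=1}^m g_{j_lj_l}^{A\setminus\{j_1,\dots,j_{l-1}\}}\le\prod_{j\in F}g^A_{jj}.
\end{equation}
Thus
$$
\Delta_A(s):=\sum_{F\subset A,\ F\text{ finite}}s^{|F|}\det G_A[F]=1+sK(A)+\cdots
$$
is an entire function with nonnegative coefficients, and
\begin{equation}\label{growth}
|\Delta_A(s)|\le\prod_{j\in A}\big(1+|s|\,g^A_{jj}\big).
\end{equation}

\begin{prop}\label{fin}
Let $A$ be finite with $K(A)<\infty$, and let $\lmd^A_\nu$ be the eigenvalues of $-Q_A$. Then
$$
\Delta_A(s)=\frac{\det(sI-Q_A)}{\det(-Q_A)}=\prod_\nu\Big(1+\frac s{\lmd^A_\nu}\Big),\qquad
\sum_\nu\re\frac1{\lmd^A_\nu}=K(A),
$$
and $\re\lmd^A_\nu\ge1/K(A)$ for all $\nu$. Moreover, for $j\in A$ and $s\ge0$,
\begin{equation}\label{cramer}
\frac{g^A_{jj}(s)}{g^A_{jj}}=\frac{\Delta_{A\setminus\{j\}}(s)}{\Delta_A(s)} .
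\end{equation}
\end{prop}

\begin{proof}
We have $G_A=(-Q_A)^{-1}$ and $\Delta_A(s)=\det(I+sG_A)$, which gives the first two formulas. By the Perron--Frobenius theorem, the smallest real part of an eigenvalue is itself an eigenvalue, and is positive. Its reciprocal is one term of a sum of positive terms equal to $K(A)$. Finally, \eqref{cramer} is Cramer's rule for $(sI-Q_A)^{-1}$.
\end{proof}

\section{The trace is finite}

In this section $Q$ is arbitrary and $K<\infty$. Everything applies equally to $Q_A$ for any set $A$ with $K(A)<\infty$.

When $G$ is compact on $\ell^\infty(E)$, the \emph{eigenvalues of $-Q$} are defined as the reciprocals of the nonzero eigenvalues of $G$, repeated according to algebraic multiplicity. For a recurrent process we apply this definition to $Q-I$ and subtract $1$. In every product over eigenvalues, the factors belonging to $\lmd$ and $\bar\lmd$ are grouped together. Since
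$$
(1+s/\lmd)(1+s/\bar\lmd)=1+2s\re\lmd^{-1}+s^2|\lmd|^{-2},
$$
the grouped product converges absolutely and locally uniformly as soon as $\sum|\re\lmd^{-1}|$ and $\sum|\lmd|^{-2}$ are finite.

We begin with two approximation results. Here $\one_A$ also denotes multiplication by the indicator of $A$.

\begin{prop}\label{approx}
Let the matrix $M$ act boundedly on $\ell^\infty(E)$ or on a weighted $\ell^2$ space, and suppose that $\|M-M\one_{E_n}\|\to0$. Then $M$ is compact. Its nonzero eigenvalues are, with multiplicities, the nonzero limits of the eigenvalues of $M[E_n]$.
\end{prop}

\begin{proof}
The operator $M\one_{E_n}$ has finite rank and is block triangular, so it has the same nonzero eigenvalues as $M[E_n]$. It remains to use the stability of the spectrum, and of finite systems of eigenvalues, under norm convergence \cite[Chapter IV, \S3]{kato}.
\end{proof}

\begin{prop}\label{cont}
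If $\one_{A_k}\to\one_A$ pointwise, then $g^{A_k}_{ij}(s)\to g^A_{ij}(s)$ for $s\ge0$, and $\Delta_{A_k}\to\Delta_A$ locally uniformly. Consequently \eqref{cramer} holds for every $A\subset E$.
\end{prop}

\begin{proof}
Up to a time $t<\zeta$ the path visits finitely many states. So the indicator in the definition of $g^{A_k}_{ij}(s)$ converges, and dominated convergence gives the first assertion. Hence each minor converges, and by \eqref{minor} the series for $\Delta_{A_k}$ are dominated by the expansion of $\prod_j(1+|s|g_{jj})$. For the last assertion take $A_k=A\cap E_k$.
\end{proof}

\begin{thm}\label{spec}
Assume that $K<\infty$. Then $G$ is compact on $\ell^\infty(E)$, and $-Q$ has infinitely many eigenvalues $\lmd_\nu$. They are the limits of the eigenvalues of $-Q_{E_n}$, and they satisfy $\re\lmd_\nu\ge1/K$ and $\sum_\nu|\lmd_\nu|^{-2}<\infty$. Furthermore
\begin{equation}\label{lid}
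\sum_\nu\re\frac1{\lmd_\nu}=K,\qquad \Delta(s)=\prod_\nu\Big(1+\frac s{\lmd_\nu}\Big),\quad s\in\mathbb C .
\end{equation}
\end{thm}

\begin{proof}
a) By \eqref{schur}, $\|G-G\one_{E_n}\|\le\sum_{j\ge n}g_{jj}\to0$. Also
$$
\det(I+sG[E_n])=\sum_{F\subset E_n}s^{|F|}\det G[F]\longrightarrow\Delta(s)
$$
locally uniformly. By Proposition \ref{approx} and Hurwitz's theorem, $G$ is compact and the zeros of $\Delta$ are exactly the points $-\lmd_\nu$, with the same multiplicities.

b) By Proposition \ref{cont}, $\Delta_{E_n}\to\Delta$ as well. So the $\lmd_\nu$ are the limits of the eigenvalues of $-Q_{E_n}$. Since $K(E_n)\le K$, Proposition \ref{fin} and Fatou's lemma give $\re\lmd_\nu\ge1/K$ and
$$
c:=K-\sum_\nu\re\lmd_\nu^{-1}\ge0 .
$$

c) By \eqref{growth} and dominated convergence,
\begin{equation}\label{type}
\frac1r\log\max_{|s|=r}|\Delta(s)|\le\sum_j\frac{\log(1+rg_{jj})}r\longrightarrow0\qquad(r\to\infty).
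\end{equation}
So $\Delta$ has order at most one, with $\Delta(0)=1$ and $\Delta'(0)=K$. Hadamard's factorization theorem gives $\sum|\lmd_\nu|^{-2}<\infty$ and
$$
\Delta(s)=e^{Ks}\prod_\nu\Big(1+\frac s{\lmd_\nu}\Big)e^{-s/\lmd_\nu}=e^{cs}\prod_\nu\Big(1+\frac s{\lmd_\nu}\Big).
$$
For $s>0$ every factor $1+s/\lmd_\nu$ has modulus at least $1$, so $\Delta(s)\ge e^{cs}$. Now \eqref{type} forces $c=0$, which proves \eqref{lid}. Finally, by \eqref{minor} $\Delta$ is not a polynomial, so there are infinitely many eigenvalues.
\end{proof}

\begin{rem}
Suppose that $Q$ is symmetric with respect to a measure $\mu$. Then $G$ is a positive operator of trace $K$ on $L^2(\mu)$, so Proposition \ref{approx} applies in that space too. Hence the $\lmd_\nu$ are the $L^2(\mu)$ eigenvalues used in \cite{gm}.
\end{rem}

We turn to the life time. Since $K<\infty$, each state is visited finitely often. Let $\gamma_0=X_0$ and $\sigma_0=0$. Let $\sigma_{k+1}$ be the end of the last sojourn in $\gamma_k$, and let $\gamma_{k+1}=X_{\sigma_{k+1}}$. If the process is killed at that moment, all further $\gamma$'s are equal to a cemetery state $\partial$, and all further $\sigma$'s are equal to $\zeta$. The sequence $\gamma$ is the \emph{loop-erased path}. Let $\Gamma\subset E$ be the set of its states.

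\begin{thm}\label{life}
Assume that $K<\infty$, and let $\lmd^A_\nu$ denote the eigenvalues of $-Q_A$. For $i\in E$ and $s\ge0$,
$$
\E_i\big[e^{-s\zeta}\,\big|\,\gamma\big]=\frac{\Delta_{E\setminus\Gamma}(s)}{\Delta(s)}
=\frac{\displaystyle\prod_\nu\frac{\lmd_\nu}{s+\lmd_\nu}}
{\displaystyle\prod_\nu\frac{\lmd^{E\setminus\Gamma}_\nu}{s+\lmd^{E\setminus\Gamma}_\nu}}\qquad\text{a.s.}
$$
\end{thm}

\begin{proof}
Take distinct $x_0=i,x_1,\dots,x_{k-1}\in E$ and $x_k\in E\cup\{\partial\}$, and put $A_l=E\setminus\{x_0,\dots,x_{l-1}\}$. On the event $\{\gamma_l=x_l,\ l\le k\}$ the path decomposes uniquely: for each $l<k$ it makes a loop at $x_l$ inside $A_l$ and then jumps to $x_{l+1}$, and afterwards it stays in $A_k$. Summing over the loops gives
$$
\E_i\big[e^{-s\sigma_k};\ \gamma_l=x_l,\ l\le k\big]
=\P_{x_k}[X\text{ never visits }E\setminus A_k]\ \prod_{l=0}^{k-1}g^{A_l}_{x_lx_l}(s)\,q_{x_lx_{l+1}} .
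$$
Here $q_{x\partial}$ is the killing rate at $x$, and the probability is $1$ if $x_k=\partial$. Divide by the same expression at $s=0$. By \eqref{cramer} the product telescopes, so
$$
\E_i\big[e^{-s\sigma_k}\,\big|\,\gamma_0,\dots,\gamma_k\big]=\Delta_{E\setminus\{\gamma_0,\dots,\gamma_{k-1}\}}(s)\big/\Delta(s).
$$
This remains true after killing, when neither side changes with $k$. Unless it has been killed, the process makes at least $k$ jumps by time $\sigma_k$; thus $\sigma_k\uparrow\zeta$. As $k\to\infty$, the left side tends to $\E_i[e^{-s\zeta}\,|\,\gamma]$ by bounded and martingale convergence. The right side tends to $\Delta_{E\setminus\Gamma}(s)/\Delta(s)$ by Proposition \ref{cont}. The second equality follows from Theorem \ref{spec}, or from Proposition \ref{fin} if $E\setminus\Gamma$ is finite.
\end{proof}

\section{$\infty$ is the exit boundary}

For a single birth process let $m_n=\E T_{n,n+1}$. Conditioning on the first jump gives
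$$
m_n=\frac1{q_{n,n+1}}\Big(1+\sum_{k<n}m_k\sum_{j\le k}q_{nj}\Big).
$$
Put $R=\sum_{n\ge0}m_n$. For a birth and death process this is Feller's series, which is finite at exit and regular boundaries.

\begin{thm}\label{exit}
Let $Q$ be single birth. If $R=\infty$, then $\zeta=\infty$ a.s. If $R<\infty$, then $-Q$ has discrete spectrum $\{\lmd_\nu\}$ with $\sum_\nu\re\lmd_\nu^{-1}=R$, and formula \eqref{main} holds. More generally, for $i\ge0$,
$$
\E_ie^{-s\zeta}=\frac{\displaystyle\prod_{\nu=1}^\infty\frac{\lmd_\nu}{s+\lmd_\nu}}
{\displaystyle\prod_{\nu=1}^i\frac{\lmd_\nu^{(i)}}{s+\lmd_\nu^{(i)}}},\qquad s\ge0 .
$$
\end{thm}

\begin{proof}
a) Starting from $0$, the process leaves the finite set $E_n$ a.s., does so at $n$, and needs at least $n$ jumps. So every state is visited and $T_{0,n}\uparrow\zeta$. It follows that $g_{0j}=g_{jj}$ and $K=\E_0\zeta=R$. In the same way $K(E_n)=\E T_{0,n}$.

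b) Let $R=\infty$ and $s>0$. By Theorem \ref{bs},
$$
1/\E e^{-sT_{0,n}}=\Delta_{E_n}(s)\ge1+sK(E_n)\to\infty .
$$
So $\zeta=\infty$ a.s. from $0$, and hence from every state.

c) Let $R<\infty$. After a downward jump from $k$ the process must return to $k$, so the last exit from $k$ leads to $k+1$. Under $\P_i$ we therefore have $E\setminus\Gamma=E_i$, and Theorems \ref{spec} and \ref{life} apply.
\end{proof}

No other chain of finite trace satisfies Keilson's formula.

\begin{thm}\label{conv}
Let $Q$ be arbitrary with $K<\infty$. For $i\in E$ and $s>0$,
$$
\E_ie^{-s\zeta}\ge\prod_{\nu=1}^\infty\frac{\lmd_\nu}{s+\lmd_\nu}.
$$
Equality holds if and only if the states can be relabelled so that $i$ becomes $0$ and $Q$ becomes single birth.
\end{thm}

\begin{proof}
We have $\Delta_A(s)\ge1$, with equality only for $A=\emptyset$. By Theorem \ref{life}, the inequality holds, and equality means that $\Gamma=E$ a.s. This is the case for a single birth process started at $0$.

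Conversely, let $\Gamma=E$ a.s., so that every state is visited a.s. Choose a value $(x_0,x_1,\dots)$ of $\gamma$ that enumerates $E$ and whose initial segments all have positive probability. Then $q_{x_kx_{k+1}}>0$ for all $k$, and from $x_l$ the process has positive probability of never visiting $x_0,\dots,x_{l-1}$. Suppose that $q_{x_kx_l}>0$ for some $l>k+1$, or that there is killing at $x_k$. Then with positive probability the process runs through $x_0,\dots,x_k$, makes that transition, and never visits $x_{k+1}$. This is a contradiction, so $Q$ is single birth in the order $x_0,x_1,\dots$.
\end{proof}

The grouping of conjugate factors cannot be omitted.

\begin{exm}\label{cyc}
Divide $\Z_+$ into consecutive blocks of sizes $2^k$, $k\ge1$. In block $k$ every state has total rate $k^22^k$. The process moves one step up, except that from the last state of a block it returns to the first state of that block with probability $1/2$. Then $R=2\sum k^{-2}<\infty$. The matrix $Q$ is block triangular, and block $k$ contributes the eigenvalues
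$$
k^22^k\big(1-\exp\{2^{-k}(2\pi\mathrm il-\log2)\}\big),\qquad 0\le l<2^k .
$$
Their moduli are at most $k^2(1+2\pi l)$. So block $k$ contributes at least a constant multiple of $1/k$ to $\sum|\lmd_\nu|^{-1}$, and this series diverges. By Weyl's inequality, no trace class operator on a Hilbert space has the eigenvalues of $G$.
\end{exm}

\section{$\infty$ is the entrance boundary}

For a single death process, $T_{i,n}$ with $i>n$ is a sum of independent copies of $T_{k,k-1}$, $n<k\le i$. Let $T_{\infty,n}$ be its increasing limit as $i\to\infty$, and put
$$
S_n=\sup_{i>n}\E T_{i,n},\qquad S=S_0 .
$$
For a non-explosive birth and death process, $S<\infty$ is the entrance condition. Let $\hat\lmd_{n,\nu}$ denote the eigenvalues of $-Q_{\hat E_n}$.

\begin{thm}\label{ent}
Let $Q$ be single death, with $T_{i,0}<\infty$ a.s. for all $i$. Then $K(\hat E_n)=S_n$. If $S=\infty$, then $T_{\infty,0}=\infty$ a.s. If $S<\infty$, then every $-Q_{\hat E_n}$ has discrete spectrum, $\sum_\nu\re\hat\lmd_{n,\nu}^{-1}=S_n$, and for $0\le n<i<\infty$ and $s\ge0$,
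$$
\E e^{-sT_{i,n}}=\frac{\displaystyle\prod_{\nu=1}^\infty\frac{\hat\lmd_{n,\nu}}{s+\hat\lmd_{n,\nu}}}
{\displaystyle\prod_{\nu=1}^\infty\frac{\hat\lmd_{i,\nu}}{s+\hat\lmd_{i,\nu}}},\qquad
\E e^{-sT_{\infty,n}}=\prod_{\nu=1}^\infty\frac{\hat\lmd_{n,\nu}}{s+\hat\lmd_{n,\nu}} .
$$
\end{thm}

\begin{proof}
a) Let $A=\hat E_n$. The life time of the $Q_A$-process from $i$ is $T_{i,n}$, and this process visits all of $n+1,\dots,i$. Therefore
$$
\sum_{n<j\le i}g^A_{jj}\le\sum_jg^A_{ij}=\E T_{i,n}\le K(A),
$$
which gives $K(A)=S_n$.

b) If $\P[T_{\infty,0}<\infty]>0$, there are $t,\delta>0$ with $\P[T_{i,0}\le t]\ge\delta$ for all $i$. The Markov property at the times $t,2t,\dots$ then gives $S\le t/\delta$.

c) Let $S<\infty$. After an upward jump from $k$ the process must return to $k$ before reaching $n$. So $\Gamma=\{n+1,\dots,i\}$ for the $Q_A$-process, and Theorem \ref{life} gives
$$
\E e^{-sT_{i,n}}=\Delta_{\hat E_i}(s)/\Delta_{\hat E_n}(s).
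$$
By Proposition \ref{cont}, $\Delta_{\hat E_i}\to1$ as $i\to\infty$. Theorem \ref{spec} completes the proof.
\end{proof}

\section{$\infty$ is the natural boundary}

One would like to replace the hypothesis $K<\infty$ by discreteness of the spectrum. For a reversible chain with compact Green operator on $L^2(\mu)$, the identity $\sum\lmd_\nu^{-1}=K$ does hold, with both sides possibly infinite. In this section we show that the non-reversible analogue is false. We add long blocks of states, each of which pushes the existing eigenvalues further away. Enlarging a nonnegative matrix in order to control its spectrum is an idea familiar from Boyle and Handelman \cite{bh}, but we use none of their results.

\begin{lem}\label{poly}
Let $d$ be a real polynomial of degree at most $n$, with $d(0)=1$ and no zero in $|x|\le1$. Let $r>1$ and $\delta>0$. Then there are $N>n$ and positive numbers $c_{n+1},\dots,c_N$ with $c_{n+1}\le\delta$ and $c_{k+1}\le(1+\delta)c_k$, such that $d(x)+\sum_{k=n+1}^Nc_kx^k$ has no zero in $|x|\le r$.
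\end{lem}

\begin{proof}
a) Choose $\eta>0$ so that $d$ has no zero in $|x|\le1+\eta$. Then $d>0$ on $[0,1+\eta]$. Fix $\eps\in(0,\delta)$ so small that
$$
u(x)=(1-x)d(x)+\eps x^{n+1}
$$
has exactly one zero in $|x|<1+\eta$ (Rouch\'e's theorem) and $u(1+\eta)<0$. Since $u(1)>0$, that zero lies in $(1,1+\eta)$. Thus all zeros $z$ of $u$ have $|z|>1$, and
$$
d(x)+\eps\sum_{k>n}x^k=\frac{u(x)}{1-x}=\exp\sum_{k\ge1}\frac{\alpha_k}kx^k,\qquad \alpha_k=1-\sum_zz^{-k}\to1 .
$$
Fix $J$ such that $\frac12\le\alpha_k\le\frac32$ and $\frac12\le\alpha_{k+1}/\alpha_k\le1+\frac\delta2$ for $k\ge J$. For a large integer $L$, put $a_k=\alpha_k$ if $k\le L$ and $a_k=(2r)^{L-k}\alpha_L$ if $k>L$. Then
\begin{equation}\label{ak}
\frac1{2r}\le\frac{a_{k+1}}{a_k}\le1+\frac\delta2,\qquad a_i\ge\frac{a_k}3>0\qquad(J\le i\le k).
\end{equation}
The function $\exp\sum_ka_kx^k/k=\sum_kc_kx^k$ is analytic and has no zero in $|x|<2r$. Its coefficients $c_0,\dots,c_n$ are those of $d$, and $c_k=\eps$ for $n<k\le L$. Differentiation gives
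\begin{equation}\label{rec}
mc_m=\sum_{l=0}^{m-1}c_l\,a_{m-l},\qquad m\ge1 .
\end{equation}

b) We claim that if $L$ is large, then $c_k>0$ and $\frac1{4r}\le c_k/c_{k-1}\le1+\delta$ for all $k\ge n+2$. This is clear for $k\le L$. Suppose that it holds up to some $k\ge L$. The constants in $O(\cdot)$ below depend on neither $k$ nor $L$. For $m\in\{k,k+1\}$ put
$$
M_m=\sum_{l=n+1}^{k-J}c_l\,a_{m-l}.
$$
By \eqref{ak}, the ratio $M_{k+1}/M_k$ lies in $[\frac1{2r},1+\frac\delta2]$, and $M_k\ge\eps(L-J-n)a_k/3$. So the terms of \eqref{rec} with $l\le n$ add up to $O(a_k)=O(M_k/L)$. There are at most $J$ terms with $l>k-J$. In each of them $c_l\le(4r)^Jc_k$, and $a_{m-l}$ is one of $\alpha_1,\dots,\alpha_J$. Hence
$$
mc_m=M_m+O(M_k/L)+O(c_k),\qquad m=k,\ k+1 .
$$
Taking $m=k$ gives $M_k=kc_k(1+O(1/L))$. Taking $m=k+1$ then gives
$$
c_{k+1}/c_k=M_{k+1}/M_k+O(1/L),
$$
which proves the claim.

c) The partial sums of $\sum c_kx^k$ converge uniformly on $|x|\le r$ to a function without zeros. So any large $N$ will do.
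\end{proof}

\begin{lem}\label{step}
Let $m\ge2$ and $\eps>0$, and let $W$ be a real monic polynomial of degree $n\ge1$ with no zero in $\re s\ge-m$. For every large integer $L$, and then for every large integer $\rho$, there are positive numbers $\beta_1,\dots,\beta_{L\rho}$ with $\beta_1\le\eps$ and $\beta_{j+1}\le(\rho-m+1)\beta_j$, such that
$$
W(s)+\sum_{j=1}^{L\rho}\frac{\beta_j}{(s+\rho)^j}
$$
has no zero in $H=\{\re s\ge-m-1\}$.
\end{lem}

\begin{proof}
a) Take $\omega\ge m+2$ so large that the zeros of $W$ lie in $|s+\omega|<\kappa:=\omega-m$. In the variable $x=\kappa/(s+\omega)$, the function $d(x)=W(s)/(s+\omega)^n$ is a polynomial as in Lemma \ref{poly}. Apply that lemma with $r=\kappa$ and $\delta=\min\{\kappa^{-1},\eps\kappa^{-n-1}\}$, and put $w_j=c_{n+j}\kappa^{n+j}$ for $1\le j\le N-n$. Then $w_1\le\eps$ and $w_{j+1}\le(\kappa+1)w_j$. Moreover $W(s)+\sum_jw_j(s+\omega)^{-j}$ has no zero in $|s+\omega|\ge1$, a set containing $H$. On $H$ this function equals
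$$
W(s)+\int_0^\infty e^{-st}f(t)\,dt,\qquad f(t)=e^{-\omega t}\sum_jw_j\frac{t^{j-1}}{(j-1)!} .
$$
It tends to infinity with $|s|$, so its modulus is bounded away from zero on $H$. Since $\omega>m+1$, the same is true of $W(s)+\int_0^Le^{-st}f(t)\,dt$ for all large $L$.

b) We have $f>0$, $f(0)\le\eps$ and $f'\le(\kappa+1-\omega)f=(1-m)f$. So $f_1(t)=e^{(m-1)t}f(t)$ is nonincreasing, and the numbers
$$
\beta_j=(\rho-m+1)^{j-1}f_1\big((j-1)/\rho\big)
$$
satisfy the stated inequalities. As $\rho\to\infty$,
$$
\sum_{j=1}^{L\rho}\frac{\beta_j}{(s+\rho)^j}=\frac1{s+\rho}\sum_{j=0}^{L\rho-1}f_1\Big(\frac j\rho\Big)\Big(\frac{\rho-m+1}{\rho+s}\Big)^j
\longrightarrow\int_0^Le^{-st}f(t)\,dt
$$
locally uniformly in $s$. On $H$ these sums are bounded in modulus by their values at $s=-m-1$, and hence uniformly in large $\rho$. Since $|W(s)|\to\infty$, any zeros in $H$ lie in a fixed compact set. By a), there are none there when $\rho$ is large.
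\end{proof}

\begin{thm}\label{cex}
There is an irreducible, strongly ergodic single birth process, with stationary distribution $\pi$, that has the following properties.
\begin{description}
\item[(i)] The resolvent $G(1)$ is compact on $\ell^\infty(E)$ and on $L^2(\pi)$.
\item[(ii)] $\sum_jg_{jj}(1)^p<\infty$ for every $p>1$.
\item[(iii)] In either space, $-Q$ has no eigenvalue except the simple eigenvalue $0$.
\end{description}
\end{thm}

\begin{proof}
a) The only transitions are $k\to k+1$ at rate $b_k$ for $k\ge0$, and $k\to0$ at rate $\rho_k-b_k$ for $k\ge1$. Put $B_k=b_0\cdots b_{k-1}$, and define monic polynomials by
$$
W_0=1,\qquad W_k(s)=(s+\rho_k)W_{k-1}(s)+B_k .
$$
We choose the rates and integers $n_2<n_3<\cdots$ so that $W_{n_m}$ has no zero in $\re s\ge-m$. Start with $n_2=1$, $\rho_1=3$ and $b_0\in\{1,2\}$.

Suppose that $n=n_m$, $B_1,\dots,B_n$ and $\rho_1,\dots,\rho_n$ have been chosen. Take $\eps>0$ with $\eps\le B_n$ and $m\eps\le\inf_{\re s\ge-m}|W_n(s)|$. Apply Lemma \ref{step} to $W_n$, with $\rho\ge m+2$ so large that $L\rho^{-1/m}\le2^{-m}$. Set
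$$
n_{m+1}=n+L\rho,\qquad \rho_{n+j}=\rho,\qquad B_{n+j}=\beta_j\qquad(1\le j\le L\rho).
$$
Then $W_{n_{m+1}}(s)$ is $(s+\rho)^{L\rho}$ times the function in the lemma, so the induction continues. By construction $b_{n_m}\le1$ for every $m$, and $\rho_k-b_k\ge m-1$ for $n_m<k\le n_{m+1}$. We also have
\begin{equation}\label{big}
|W_{n_m}(s)|\ge mB_{n_m+1}\quad\text{for }|s|\le m .
\end{equation}
Finally, $\sum_k\rho_k^{-1}=\infty$, while $\sum_k\rho_k^{-p}<\infty$ for every $p>1$.

b) From each $n_m$ the process moves up with probability at most $1/3$. So it returns to $0$ after finitely many jumps, and does not explode. The rate of return is at least $1$, so $\sup_i\E T_{i,0}\le1$ and the process is strongly ergodic. Before returning to $0$ the path is increasing. Splitting at the hitting time of $0$ gives, for $j,n\ge1$,
$$
g_{jj}(1)\le\frac1{\rho_j}+g_{0j}(1),\qquad
\sup_i\sum_{k\ge n}g_{ik}(1)\le\sup_{k\ge n}\frac1{\rho_k-b_k}+\sum_{k\ge n}g_{0k}(1).
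$$
The first bound gives (ii). The second shows that $G(1)-G(1)\one_{E_n}$ tends to $0$ in norm on $\ell^\infty$. Its norm on $L^1(\pi)$ is at most $1$, so by interpolation it also tends to $0$ on $L^2(\pi)$. Proposition \ref{approx} gives (i), and shows that the eigenvalues are the same in the two spaces.

c) By the backward equation, an eigenfunction $f\in\ell^\infty$ of $G(1)$ with eigenvalue $\theta\ne0$ solves $Qf=sf$, where $s=1-1/\theta$. For $\phi_k=f_k-f_0$ this reads
$$
b_0\phi_1=sf_0,\qquad b_k\phi_{k+1}=(s+\rho_k)\phi_k+sf_0\quad(k\ge1).
$$
Hence $B_{k+1}\phi_{k+1}=sf_0W_k(s)$. By \eqref{big}, $|\phi_{n_m+1}|\ge m|sf_0|$ for all large $m$. As $f$ is bounded, $sf_0=0$. So $\phi=0$, $f$ is constant and $s=0$. The contraction $G(1)$ has no nontrivial Jordan block at $1$, and (iii) follows.
\end{proof}

The chain with matrix $Q-I$ has a compact Green operator and the single eigenvalue $1$. Its trace is infinite, by Theorem \ref{spec}. Its life time is exponential with rate $1$, so it satisfies \eqref{main} although it is not conservative. Thus Theorems \ref{spec} and \ref{conv} both fail if $\sum g_{jj}<\infty$ is weakened to compactness together with $\sum g_{jj}^p<\infty$ for all $p>1$.

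For birth and death processes, hitting times have a spectral description at a natural boundary too, as in Kent's theory \cite{kent82} for diffusions. For single death processes the eigenvalues are not enough.

\begin{cor}\label{nat}
There are two single death processes, both reaching $0$ a.s. and both with $S=\infty$, for which $T_{1,0}$ has different laws although the following holds. For every $n\ge0$, their Green operators $G_{\hat E_n}$ are compact on weighted $\ell^2$ spaces and have the same eigenvalues with the same multiplicities.
\end{cor}

\begin{proof}
Carry out the construction above for $b_0=1$ and $b_0=2$ simultaneously, with the same $L$ and $\rho$ at each step. This gives two processes with the same sequence $(\rho_k)$.

For either of them, let $\tilde q_{ij}=\pi_jq_{ji}/\pi_i$ be the time reversal. From $k\ge1$ it jumps only to $k-1$, at rate $\rho_k$. Put $h_k=\prod_{j=1}^k\rho_j/(\rho_j+1)$ and
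$$
q^*_{ij}=(\tilde q_{ij}-\delta_{ij})\,h_j/h_i .
$$
For $k\ge1$ we have $q^*_{k,k-1}=q^*_k=\rho_k+1$. Row $0$ has $q_0^*=1+b_0$ and a deficit $\kappa\ge1$. Send this deficit to a new absorbing state $-1$. After shifting the labels by one, we have a single death process that is absorbed a.s., with $S\ge\sum_k(\rho_k+1)^{-1}=\infty$. We keep the old labels.

On $L^2(h^2\pi)$ the Green matrix $G^*$ of $(q^*_{ij})$ is unitarily equivalent to the adjoint of $G(1)$ on $L^2(\pi)$. So it is compact, and its only nonzero eigenvalue is the simple eigenvalue $1$. In particular $\|G^*-G^*\one_{E_N}\|\to0$. For $n\ge0$, the Green matrix on $\hat E_n$ is triangular and is dominated entrywise by $G^*$. By Proposition \ref{approx} it is compact, with nonzero eigenvalues $(\rho_k+1)^{-1}$, $k>n$. None of these spectra depends on $b_0$.

On the other hand, the absorption time from $0$ has density $\kappa p^*_{00}(t)$. The logarithmic derivative of this density at $t=0$ is $-(1+b_0)$, so the two laws differ.
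\end{proof}

\section{Application to the fastest strong stationary time}

Now let the process be irreducible and positive recurrent, with stationary distribution $\pi$. The average hitting time, or Kemeny's constant, is
$$
T=\sum_{i,j}\pi_i\pi_j\,\E T_{i,j};
$$
see \cite{bini} for infinite chains. Let $T_{\pi,o}$ be the hitting time of a state $o$ from the initial law $\pi$. The following theorem extends the eigentime identity of \cite{m04} (reversible chains) and \cite{cm} (finite chains).

\begin{thm}\label{eig}
For any state $o$, $T<\infty$ if and only if $K(E\setminus\{o\})<\infty$. In this case $G(1)$ is compact, $0$ is a simple eigenvalue of $-Q$, and the other eigenvalues $\lmd_\nu$ satisfy
$$
T=\sum_{\nu=1}^\infty\re\frac1{\lmd_\nu}.
$$
Moreover, with $\Pi(s)=\prod_\nu(1+s/\lmd_\nu)$,
\begin{equation}\label{stat}
\E e^{-sT_{\pi,o}}=\frac{\pi_o}{s\,g_{oo}(s)}=\frac{\Pi(s)}{\Delta_{E\setminus\{o\}}(s)},\qquad s>0 .
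\end{equation}
\end{thm}

\begin{proof}
a) Put $A=E\setminus\{o\}$. The renewal--reward theorem for the cycle $j\to o\to j$ gives $g^A_{jj}=\pi_j(\E T_{j,o}+\E T_{o,j})$; see \cite[Chapter 2]{af}. Hence
\begin{equation}\label{commute}
K(A)=\E T_{\pi,o}+\sum_j\pi_j\,\E T_{o,j}.
\end{equation}
The $\pi$-average of the right side over $o$ is $2T$. Also $T\le K(A)$, because $\E T_{i,j}\le\E T_{i,o}+\E T_{o,j}$. This proves the equivalence.

b) Let $T<\infty$. From $g_{jj}(1)\le g^A_{jj}+g_{oj}(1)$ we get $\sum_jg_{jj}(1)\le K(A)+1$. So Section 3 applies to $Q-I$, whose determinants we denote by $\bar\Delta$. The eigenvalues $\lmd$ of $-Q$ are limits of eigenvalues of $-Q_{E_n}$, so $\re\lmd\ge0$. For $\lmd\ne0$ we then have $|\lmd^{-1}-(1+\lmd)^{-1}|\le|\lmd|^{-2}$. By Theorem \ref{spec}, the series $\sum|\lmd_\nu|^{-2}$ and $\sum\re\lmd_\nu^{-1}$ converge, and $\Pi$ is an entire function. If $k\ge0$ is the multiplicity of the eigenvalue $0$, then
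$$
\bar\Delta_E(s-1)=s^k\,\Pi(s)/\Pi(1),\qquad \bar\Delta_A(s-1)=\Delta_A(s)/\Delta_A(1).
$$
The first formula is \eqref{lid}. The second follows from Propositions \ref{fin} and \ref{cont}.

Now \eqref{cramer} for $Q-I$ shows that $s^kg_{oo}(s)\Pi(s)/\Delta_A(s)$ is a positive constant for $s\ge1$, and by analyticity for $s>0$. Since $sg_{oo}(s)\to\pi_o$ as $s\downarrow0$, we have $k=1$ and the constant is $\pi_o$. This is the second equality in \eqref{stat}. The first one follows from
$$
\pi_o/s=\sum_i\pi_ig_{io}(s)=g_{oo}(s)\,\E e^{-sT_{\pi,o}} .
$$

c) Differentiating \eqref{stat} at $0$ gives $\E T_{\pi,o}=K(A)-\sum_\nu\re\lmd_\nu^{-1}$. By \eqref{commute}, $\sum_j\pi_j\E T_{o,j}=\sum_\nu\re\lmd_\nu^{-1}$ for every $o$. Averaging over $o$ finishes the proof.
\end{proof}

For reversible chains, a discrete spectrum with $\sum\lmd_\nu^{-1}<\infty$ conversely implies $T<\infty$ \cite{m04}. This converse fails in general: the process of Theorem \ref{cex} has no nonzero eigenvalue, and so $T=\infty$.

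A strong stationary time is a randomized stopping time $\tau$ such that $X_\tau$ has law $\pi$ and is independent of $\tau$. The separation from the initial state $0$ is the nonincreasing function
$$
\sep(t)=1-\inf_j\frac{p_{0j}(t)}{\pi_j}.
$$
By \cite{fill91}, every strong stationary time satisfies $\P_0[\tau>t]\ge\sep(t)$ for all $t$. If $\sep(t)\to0$, equality for all $t$ is attained by some $\tau$, called a fastest strong stationary time. The next theorem extends \cite[Theorem 1.4(a)]{fill09} to infinitely many states, and the birth and death result of \cite[Section 5]{gm} to non-reversible processes.

\begin{thm}\label{sst}
Consider an irreducible, positive recurrent single birth process whose time reversal is stochastically monotone. If $T=\infty$, then $\sep(t)=1$ for all $t$, and there is no finite strong stationary time from $0$. If $T<\infty$, the fastest strong stationary time satisfies
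$$
\E_0e^{-s\tau}=\prod_{\nu=1}^\infty\frac{\lmd_\nu}{s+\lmd_\nu},\quad s\ge0,\qquad \E_0\tau=T .
$$
In this case the exact rate of convergence in separation is
$$
\sup\{\eps:\ \sep(t)=O(e^{-\eps t})\}=\min_\nu\re\lmd_\nu .
$$
\end{thm}

\begin{proof}
a) The time reversal, marked by a tilde, is a recurrent single death process. For each $A$, the matrix $\tilde G_A$ is diagonally similar to the transpose of $G_A$. So the two processes have the same $K(A)$ and $\Delta_A$. By Theorems \ref{ent} and \ref{eig}, $\tilde S<\infty$ if and only if $T<\infty$.

b) By monotonicity, $p_{0j}(t)/\pi_j=\tilde p_{j0}(t)/\pi_0$ decreases to $1-\sep(t)$ as $j\to\infty$. Also $\tilde g_{j0}(s)=g_{00}(s)\,\E e^{-s\tilde T_{j,0}}$. Hence for $s>0$,
$$
\int_0^\infty se^{-st}\big(1-\sep(t)\big)\,dt=\frac{s\,g_{00}(s)}{\pi_0}\,\E e^{-s\tilde T_{\infty,0}} .
$$
If $T=\infty$, the right side vanishes by Theorem \ref{ent}, so $\sep\equiv1$. If $T<\infty$, it equals $1/\Pi(s)$ by Theorem \ref{ent} and \eqref{stat}. Letting $s\downarrow0$ shows that $\sep(t)\to0$, and the left side is then $\E_0e^{-s\tau}$. The mean is $\Pi'(0)=T$.

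c) The supremum in the statement equals $\beta=\sup\{\eps:\E_0e^{\eps\tau}<\infty\}$. The transform $1/\Pi$ has no pole in $\re s>-\beta$. So $\re\lmd_\nu\ge\beta$ for all $\nu$, and in particular $\beta<\infty$. By Landau's theorem, the Laplace transform of a positive measure is singular at its abscissa of convergence. Hence $\Pi(-\beta)=0$, and $\beta$ is one of the $\lmd_\nu$.
\end{proof}

\end{document}
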